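\documentclass{article}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}

\DeclareMathOperator{\ex}{ex}
\newcommand{\eop}{\hspace*{\fill}$\Box$}
\begin{document}
\title{{\bf Maximal \boldmath$d$-fold $k$-colorable graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
  \setlength{\parindent}{0em}
  \setlength{\parskip}{1.5ex}

  A graph is {\em $d$-fold $k$-colorable} if there are at least $d$ ways to partition its vertices into at most $k$
  anticliques. {\sc Kriesell} characterized the edge-maximal such graphs for $d=2$ and asked what happens for larger $d$.
  We show that a maximal $d$-fold $k$-colorable graph is complete multipartite or has at most $2d-2$ colorings, and we
  describe all graphs attaining this bound. For $d=2$ this is {\sc Kriesell}'s theorem. In contrast, recognizing the whole
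  class is coNP-hard for every fixed $d \geq 3$.

  We also prove that, for $m=\lceil \log_2 d \rceil$ and all $n>(k-1)m$, the largest size of a $d$-fold $k$-colorable graph
  of order $n$ is $\ex(n+m,K_{k+1})-mn$, and we list the extremal graphs. This gives the exact maximum in the
  {\sc Linial--Wilf} problem for $k$ colors whenever there are more than $\ex(n,K_k)$ edges.
\end{abstract}

\section{Introduction}

Graphs are finite and simple, and $[k]:=\{1,\dots,k\}$. A {\em non-edge} is a pair of distinct nonadjacent vertices, and an
{\em anticlique} is a vertex set spanning no edge. As in \cite{Kriesell}, a {\em $k$-coloring} of $G$ is an unordered
partition of $V(G)$ into at most $k$ anticliques. We write $N_k(G)$ for the number of $k$-colorings. The graph $G$ is
{\em $d$-fold $k$-colorable} if $N_k(G) \geq d$, and {\em maximal $d$-fold $k$-colorable} if, in addition, $N_k(G+xy)<d$ for
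every non-edge $xy$.

An array $A:[k]^d \rightarrow \mathbb{Z}_{\geq 0}$ defines a graph $G(A)$: put $A(a)$ vertices into each cell $a \in [k]^d$,
and join two vertices if their cells differ in all coordinates. Grouping the vertices by their $j$-th coordinate yields the
$j$-th {\em coordinate coloring} of $G(A)$. {\sc Kriesell} \cite{Kriesell} proved that the maximal $2$-fold $k$-colorable
graphs are the graphs $G(A)$ for four explicit families of $k \times k$-matrices, called tiny, small, special, and normal.
From this he derived that the largest size of a $2$-fold $k$-colorable graph of order $n$ is
$\ex(n,K_{k+1})-\max\{1,\lfloor n/k \rfloor\}$, where $\ex$ denotes the {\sc Tur\'an} number. His Problems 1 and 2 ask for
extensions of these two theorems to arbitrary $d$. The closest work on the first problem that we know of is by {\sc Fijav\v{z}}
and {\sc Kriesell} \cite{FijavzKriesell}, who treat the analogous question for perfect matchings.

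We first dispose of the complete multipartite graphs. If $G$ is one, with classes of orders $n_1,\dots,n_p$, then $N_k(G)$ is
the sum of the products $\prod_i \genfrac{\{}{\}}{0pt}{}{n_i}{j_i}$ of {\sc Stirling} numbers over $j_1+\dots+j_p \leq k$, and
$N_k(G+xy)=N_k(G)-N_k(G-x)$ for each non-edge $xy$. So maximality is a numerical condition on $n_1,\dots,n_p$. For $d=2$ it
says that $p<k$, that the largest class has order $2$, and that only one class has order $2$ if $p<k-1$. These are the graphs
of the tiny and the small matrices.

For the other graphs we need three kinds of building blocks. An $r \times r$-matrix is {\em fully indecomposable} if it has no
$s \times (r-s)$ zero submatrix with $1 \leq s \leq r-1$.
\begin{itemize}
  \item A {\em piece of rank $1$} is a nonempty edgeless graph. Its {\em weight} is $0$.
  \item A {\em piece of rank $2$} is a disconnected graph with at least one edge in which every component is a single vertex or
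  complete bipartite. Its weight is the number of its components minus $1$.
  \item A {\em piece of rank $r \geq 3$} is a graph isomorphic to $G(M)$ for a fully indecomposable $r \times r$-matrix $M$ of
  nonnegative integers. Its weight is $1$.
\end{itemize}
The {\em join} of disjoint graphs arises from their union by adding all edges between different ones. A graph is
{\em $(k,m)$-desirable} if it is a join of pieces whose ranks add up to $k$ and whose weights add up to $m$. Here is the
main theorem.

\begin{theorem}
  \label{TMain}
  Let $k \geq 1$ and $d \geq 2$, and let $G$ be a graph which is not complete multipartite.
  \begin{enumerate}
    \item[(i)] If $G$ is maximal $d$-fold $k$-colorable, then $d \leq N_k(G) \leq 2d-2$.
    \item[(ii)] $G$ is maximal $d$-fold $k$-colorable with $N_k(G)=2d-2$ if and only if, for some $m \geq 1$,
    $d=2^{m-1}+1$ and $G$ is $(k,m)$-desirable.
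  \end{enumerate}
\end{theorem}

For $d=2$ the bounds in (i) coincide, and the $(k,1)$-desirable graphs are the graphs of the special and the normal matrices.
Thus Theorem \ref{TMain} contains the characterization from \cite{Kriesell}, which our proof does not use. For $d \geq 4$, the
complement of the cycle of length $2d-3$ is maximal $d$-fold $(d-1)$-colorable and has $2d-3$ colorings. Hence the best upper
bound in (i) in terms of $d$ is $2d-2$ if $d-1$ is a power of $2$, and $2d-3$ otherwise.

For $d=3$, Theorem \ref{TMain} leaves only the graphs with exactly three colorings. One would like to describe these as well,
by a three-dimensional version of full indecomposability. The next theorem shows that, unless $\mathrm{NP}=\mathrm{coNP}$, no
condition which can be certified in polynomial time will do. In this sense Problem 1 of \cite{Kriesell} has a negative answer
for every $d \geq 3$.

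\begin{theorem}
  \label{THard}
  Fix $d \geq 3$. Given $k$ and an array $A:[k]^d \rightarrow \{0,1\}$ with pairwise distinct coordinate colorings, it is
  coNP-complete to decide whether $G(A)$ is maximal $d$-fold $k$-colorable. The same holds for deciding whether $G(A)$ is maximal
  $d$-fold $k$-colorable with exactly $d$ colorings.
\end{theorem}

Nevertheless, the extremal problem has an exact answer. Theorem \ref{TTuran} determines the largest size of a $d$-fold
$k$-colorable graph of order $n$, together with all extremal graphs, whenever $n>(k-1)\lceil \log_2 d \rceil$. It also gives
the largest size for all $k \geq 2$ and $n \geq 2d-2$, so that for each $d$ only finitely many orders are left.

This question is the inverse of a problem of {\sc Linial} and {\sc Wilf}, who asked for the largest number of proper maps
$V(G) \rightarrow [k]$ among graphs of given order and size. {\sc Lazebnik} \cite{Lazebnik} solved it for $k=2$. {\sc Loh},
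{\sc Pikhurko}, and {\sc Sudakov} \cite{LPS} reduced its asymptotic version to an optimization problem. They also obtained exact
results for large graphs in several ranges with at most $\ex(n,K_k)$ edges. The case of exactly $\ex(n,K_k)$ edges was settled
for all $n$ by {\sc Lazebnik} and {\sc Tofts} \cite{LazebnikTofts}. For fixed $k$ and fixed edge density, {\sc Ma} and
{\sc Naves} \cite{MaNaves} found the shape of the optimal graphs up to $o(n^2)$ edges. Corollary \ref{CLW} gives the exact
maximum for all $n$ and $k$ and all sizes above $\ex(n,K_k)$.

Sections \ref{SSuff} and \ref{SNec} contain the two halves of the proof of Theorem \ref{TMain}, and Section \ref{SHard} proves
Theorem \ref{THard}. The extremal problem is the subject of Section \ref{STuran}. In Section \ref{SOpen} we observe that the
conjecture at the end of \cite{Kriesell} is equivalent to {\sc Hadwiger}'s Conjecture, for which a counterexample has recently
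appeared \cite{OpenAI}, and we state what remains open.

\section{Sufficiency}
\label{SSuff}

Let $\Omega$ be the set of $k$-colorings of $G$, and let $N:=|\Omega|$. For a non-edge $xy$, let $S(xy)$ be the set of
$k$-colorings in which $x$ and $y$ share a class. The $k$-colorings of $G+xy$ are those in $\Omega-S(xy)$. Therefore $G$ is
maximal $d$-fold $k$-colorable if and only if
\begin{equation}
  \label{EMax}
  N \geq d \quad\mbox{and}\quad |S(xy)| \geq N-d+1 \mbox{ for every non-edge } xy.
\end{equation}
Call $G$ {\em $k$-fair} if $N \geq 1$ and $|S(xy)| \geq N/2$ for every non-edge $xy$. If $N=2d-2$ and $d \geq 2$, then
(\ref{EMax}) says precisely that $G$ is $k$-fair.

\begin{lemma}
  \label{LJoin}
  Let $G$ be the join of $G_1,\dots,G_p$, let $k_i:=\chi(G_i)$, and let $k:=k_1+\dots+k_p$. Then $\chi(G)=k$ and
  $N_k(G)=\prod_i N_{k_i}(G_i)$. Moreover, $G$ is $k$-fair if and only if each $G_i$ is $k_i$-fair.
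\end{lemma}

{\bf Proof.}
Every anticlique, and so every non-edge, lies inside one $G_i$. Hence the $k$-colorings of $G$ arise by choosing a
$k_i$-coloring of each $G_i$ independently, and fewer classes are not possible.
\eop

We show that a piece $G$ of rank $r$ and weight $m$ has chromatic number $r$, has $2^m$ colorings with $r$ classes, and is
$r$-fair. This is clear for $r=1$.

{\bf Case 1.} Let $r=2$. A bipartite graph with an edge and with $m+1$ components has $2^m$ partitions into two anticliques.
Two nonadjacent vertices of one component of $G$ share a class in all of them. Two vertices of different components do so in
exactly half of them.

{\bf Case 2.} Let $r \geq 3$ and $G=G(M)$. Any two vertices of an anticlique share a row or a column of $M$, so the whole
anticlique lies in one row or in one column. Given an $r$-coloring, choose such a line for each class. We obtain $a$ rows and $b$
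columns covering all nonzero entries, where $a+b \leq r$. If $0<a<r$, then there is an $(r-a) \times a$ zero submatrix, which is
excluded. Likewise, $0<b<r$ is excluded. As $M \neq 0$, we have chosen all $r$ rows or all $r$ columns. So the coloring has $r$
classes and is one of the two coordinate colorings. These are distinct, since each row has at least two nonzero entries, and
every non-edge lies inside a class of one of them.

By Lemma \ref{LJoin}, a $(k,m)$-desirable graph is $k$-fair and has $2^m$ colorings. If $m \geq 1$ and $d=2^{m-1}+1$, then
$2^m=2d-2$, and the graph is maximal $d$-fold $k$-colorable by (\ref{EMax}).

\section{Necessity}
\label{SNec}

A {\em wedge} is a triple $(x,y,z)$ such that $xy$ and $yz$ are non-edges and $xz$ is an edge. A graph which is not complete
multipartite has a wedge, and $S(xy) \cap S(yz)=\emptyset$ for every wedge. So (\ref{EMax}) gives $2(N-d+1) \leq N$, which proves
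part (i) of Theorem \ref{TMain}.

For part (ii), let $G$ be a $k$-fair graph with a wedge. It is enough to show that $G$ is $(k,m)$-desirable for some $m$, because
then $2d-2=N=2^m$ by the previous section. Fairness implies:
\begin{equation}
  \label{EWedge}
  \mbox{for every wedge $(x,y,z)$, } \quad S(yz)=\Omega-S(xy) \quad\mbox{and}\quad |S(xy)|=N/2.
\end{equation}

{\bf Claim 1.} $\chi(G)=k$, and no vertex outside a triangle is nonadjacent to all three of its vertices.

Let $(x,y,z)$ be a wedge. From a $(k-1)$-coloring we would get a $k$-coloring having $\{y\}$ as a class, contrary to
(\ref{EWedge}). A vertex nonadjacent to all of a triangle would give three disjoint subsets of $\Omega$ of order $N/2$.
This proves Claim 1.

The graph $G$ is the join of its subgraphs induced by the components of the complement $\overline{G}$. The edgeless ones are
pieces of rank $1$, and each of the others has a wedge. By Claim 1 and Lemma \ref{LJoin} we may treat them separately.
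So we assume that $\overline{G}$ is connected, and we show that $G$ is a piece of rank $k$.

{\bf Claim 2.} If $G$ is disconnected, then $k=2$ and $G$ is a piece of rank $2$.

Take an edge $xz$ and a vertex $y$ of another component. If $k \geq 3$, then by permuting the colors on the component of $y$ we
can separate $y$ from both $x$ and $z$, contrary to (\ref{EWedge}). So $k=2$. A non-edge $e$ between the two sides of one
component would have $S(e)=\emptyset$. This proves Claim 2.

From now on, $G$ is connected as well. Fix a wedge $(x_0,y_0,z_0)$, set $S_0:=S(x_0y_0)$, and call a non-edge $e$ {\em good} if
$S(e) \in \{S_0,\Omega-S_0\}$. By (\ref{EWedge}), if one non-edge of a wedge is good, then so is the other. The next two claims
adapt an argument from {\sc Gallai}'s theory of edge classes \cite{Gallai}.

{\bf Claim 3.} The good non-edges form a connected graph on $V(G)$.

Let $W$ be the vertex set of the component of this graph which contains $x_0,y_0,z_0$. Suppose that $w \notin W$ has both a
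neighbor and a non-neighbor in $W$. Then there is a good non-edge $ab$ inside $W$ such that $(w,a,b)$ is a wedge. So $wa$ is
good, a contradiction. Thus $V(G)-W$ splits into a set $X$ of vertices adjacent to no vertex of $W$ and a set $Y$ of vertices
adjacent to all of $W$. If $X \cup Y \neq \emptyset$, then $Y \neq \emptyset$, as $G$ is connected. As $\overline{G}$ is connected,
there is then a non-edge $xy$ with $x \in X$ and $y \in Y$. But now $x$ is nonadjacent to the triangle $y,x_0,z_0$, contrary to
Claim 1. This proves Claim 3.

{\bf Claim 4.} The non-edges of every wedge are good.

Let $xz$ be an edge, and let $Z$ be the set of all $w$ such that $(x,w,z)$ is a wedge whose non-edges are not good. Let $w \in Z$,
and let $ww'$ be good. Then $w' \notin \{x,z\}$. Moreover, $w'$ is not adjacent to $x$, for otherwise the wedge $(x,w,w')$ would
make $xw$ good. Similarly, $w'$ is not adjacent to $z$.

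Suppose that $xw'$ is good. Then $S(xw')$ and $S(ww')$ are equal or complementary. If they are equal, then $S(xw)$ contains this
set, and so equals it by (\ref{EWedge}); but $xw$ is not good. If they are complementary, then $S(xw)=\emptyset$, which is
impossible as well. Hence $w' \in Z$. By Claim 3, $Z$ is empty or equal to $V(G)$, and $x \notin Z$. This proves Claim 4.

{\bf Claim 5.} $N=2$.

Let $xy$ be a non-edge which is not good. By Claim 4, $x$ and $y$ have the same neighbors. Suppose that some $k$-coloring has
distinct classes $X \ni x$ and $Y \ni y$. Since $\chi(G)=k$, there is an edge $ab$ with $a \in X$ and $b \in Y$. Neither $x$ nor
$y$ has a neighbor in $X \cup Y$, so $(a,x,b)$ and $(a,y,b)$ are wedges, and $ax$ and $ay$ are good. Our coloring lies in $S(ax)$
but not in $S(ay)$. So these two sets are complementary, and $S(xy)=\emptyset$, a contradiction.

Therefore $S(e) \in \{S_0,\Omega-S_0,\Omega\}$ for every non-edge $e$. A coloring is determined by the non-edges inside its
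classes, so $|S_0|=|\Omega-S_0|=1$. This proves Claim 5.

A connected graph has at most one $2$-coloring, so $k \geq 3$. Let ${\cal A}=\{A_1,\dots,A_k\}$ and ${\cal B}=\{B_1,\dots,B_k\}$ be
the two $k$-colorings, and set $M(i,j):=|A_i \cap B_j|$. Every non-edge lies inside a class of ${\cal A}$ or of ${\cal B}$, so
$G \cong G(M)$. As $\overline{G}$ is connected, it also follows that
\begin{itemize}
  \item[$(*)$] no nonempty proper subset of $V(G)$ is both a union of classes of ${\cal A}$ and a union of classes of ${\cal B}$.
\end{itemize}
Suppose that $M$ has an $s \times (k-s)$ zero submatrix with $1 \leq s \leq k-1$. Then $V(G)$ is covered by $k-s$ classes of
${\cal A}$ and $s$ classes of ${\cal B}$. By $(*)$, some vertex $y$ is covered twice. Assign every other vertex to one of these $k$
anticliques containing it. The two choices for $y$ yield two $k$-colorings. No class is empty in either of them, as $\chi(G)=k$.
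So they are distinct, and hence they are ${\cal A}$ and ${\cal B}$. But they have $k-2 \geq 1$ classes in common, contrary to
$(*)$.

Hence $M$ is fully indecomposable, $G$ is a piece of rank $k$, and Theorem \ref{TMain} is proved.

\section{Intractability}
\label{SHard}

We prove Theorem \ref{THard}. Both problems are in coNP. Indeed, $G(A)$ is $d$-fold $k$-colorable by assumption. It fails to be
maximal if and only if some non-edge is separated by $d$ distinct colorings, and a further coloring certifies $N_k(G(A))>d$.

For hardness we pass through an auxiliary problem. A {\em system} consists of a finite set $Z$ and a set of {\em constraints}
$(z_1,\dots,z_d) \in Z^d$. A {\em solution} is a map $f:Z \rightarrow [d]$ such that for each constraint there is a $j$ with
$f(z_j)=j$. Every constant map is a solution.

\begin{lemma}
  \label{LSystem}
  For fixed $d \geq 3$, it is NP-hard to decide whether a system has a nonconstant solution.
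\end{lemma}

{\bf Proof.}
We reduce from 3-SAT. Let $Z$ consist of elements $p_1,\dots,p_d$, an element $y_x$ for each Boolean variable $x$, and elements
$w_{C,1},w_{C,2},w_{C,3}$ for each clause $C$.

For all $i \neq j$ in $[d]$ and all $z \in Z$, take the constraint with $z$ in position $j$ and $p_i$ in all other positions. It
says that $f(p_i)=j$ implies $f(z)=j$. So the nonconstant maps satisfying these constraints are exactly the maps with $f(p_i)=i$
for all $i$. For such maps we may leave a position $j$ of a constraint unused, by filling it with some $p_i$, $i \neq j$.

For each clause $C$, add the constraint
\[ f(w_{C,1})=1 \quad\mbox{or}\quad f(w_{C,2})=2 \quad\mbox{or}\quad f(w_{C,3})=3. \]
Let $x$ be the variable of the $a$-th literal of $C$. Set $b:=1$ if this literal is positive and $b:=2$ otherwise. Choose
$a' \in [3]-\{a,b\}$, and add the constraint
\[ f(w_{C,a})=a' \quad\mbox{or}\quad f(y_x)=b. \]
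If $f$ is a nonconstant solution, then declaring $x$ true exactly when $f(y_x)=1$ satisfies every clause. Conversely, take a
satisfying assignment. Set $f(p_i):=i$, and let $f(y_x)$ be $1$ or $2$ according to whether $x$ is true or false. Let
$f(w_{C,a})$ be $a$ or $a'$ according to whether the $a$-th literal of $C$ is true or false. This is a nonconstant solution.
\eop

We also need a theorem of {\sc Greenwell} and {\sc Lov\'asz} \cite{GreenwellLovasz}: for $r \geq 3$, the graph on $[r]^d$ in which
two vertices are adjacent if they differ in all coordinates has no $r$-colorings other than its $d$ coordinate colorings.

Given a system, set $k:=3|Z|$ and identify $[k]$ with $Z \times [3]$. Let $A$ be $1$ on all cells of the {\em blocks}
$B_z:=(\{z\} \times [3])^d$, $z \in Z$, and on the cell $((z_1,1),\dots,(z_d,1))$ for each constraint $(z_1,\dots,z_d)$. Let $A$ be
$0$ elsewhere. We identify the vertices of $G(A)$ with their cells. The coordinate colorings are pairwise distinct. For a map
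$f:Z \rightarrow [d]$, consider the $k$ anticliques
\[ X_f(z,s):=\{a \in V(G(A)):\, a_{f(z)}=(z,s)\}, \qquad z \in Z,\ s \in [3]. \]
Each vertex of a block lies in exactly one of them, and they cover $V(G(A))$ if and only if $f$ is a solution.

{\bf Claim.} For each $k$-coloring of $G(A)$ there is a solution $f$ such that the classes can be indexed as
$X(z,s) \subseteq X_f(z,s)$.

Each block contains a triangle, and distinct blocks are completely joined. So each block meets exactly three classes, and each
class meets exactly one block. By the theorem just quoted, there is a map $f$ such that the classes can be indexed with
$X(z,s) \cap B_z=X_f(z,s) \cap B_z$. If $a_{f(z)} \neq (z,s)$, then this set contains a vertex differing from $a$ in all coordinates,
so $a \notin X(z,s)$. Thus $X(z,s) \subseteq X_f(z,s)$, and so $f$ is a solution. This proves the claim.

If all solutions are constant, then by the claim the coordinate colorings are the only $k$-colorings. Every non-edge lies inside a
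class of one of them. So $G(A)$ is maximal $d$-fold $k$-colorable with exactly $d$ colorings.

If $f$ is a nonconstant solution, then shrinking the sets $X_f(z,s)$ to a partition yields a $k$-coloring ${\cal C}$ which is not a
coordinate coloring. Take any $z$ and any $j \neq f(z)$, and two vertices of $B_z$ which agree in coordinate $j$ only. They form a
non-edge which is separated by ${\cal C}$ and by $d-1$ coordinate colorings. So $G(A)$ is not maximal. Theorem \ref{THard} now
follows from Lemma \ref{LSystem}.

\section{A Tur\'an type theorem}
\label{STuran}

Let $T(n,k)$ be the complete $k$-partite graph of order $n$ whose classes, possibly empty, differ in order by at most $1$. By
{\sc Tur\'an}'s Theorem \cite{Turan}, it is the only $K_{k+1}$-free graph of order $n$ with the largest possible number
$\ex(n,K_{k+1})$ of edges. Its number of non-edges, $h(n,k)$, is the minimum of $\sum_j \binom{n_j}{2}$ over all nonnegative integers
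with $n_1+\dots+n_k=n$. The minimum is attained only if the $n_j$ differ by at most $1$.

Let $n \geq k \geq 2$. Set $\mu:=\lfloor \frac{n-1}{k-1} \rfloor \geq 1$ and
\[ g(m):=\ex(n+m,K_{k+1})-mn=\binom{n}{2}+\binom{m}{2}-h(n+m,k). \]
We have $g(m+1)-g(m)=m-\lfloor \frac{n+m}{k} \rfloor$, which is negative for $0 \leq m<\mu$. The classes of $T(n,k-1)$ have order
$\mu$ or $\mu+1$, and the latter occurs. So adding a class of order $\mu$ produces $T(n+\mu,k)$. Therefore
\begin{equation}
  \label{EChain}
  \ex(n,K_{k+1})=g(0)>g(1)>\dots>g(\mu)=\ex(n,K_k).
\end{equation}
If $n_1,\dots,n_{k-1}$ are the orders of the classes of $T(n,k-1)$, then
\begin{equation}
  \label{ETuranCount}
  N_k(T(n,k-1))=1+\sum_j (2^{n_j-1}-1) \geq \max\{2^\mu,\,n-k+2\}.
\end{equation}

Our first lemma provides a convenient order of the vertices. It rests on the classical device of deleting vertices of minimum
degree, as in {\sc Dirac}'s extensions of {\sc Tur\'an}'s Theorem \cite{Dirac}.

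\begin{lemma}
  \label{LOrder}
  Let $n \geq k \geq 2$, and let $G \not\cong T(n,k-1)$ have $n$ vertices and at least $\ex(n,K_k)$ edges. Then $V(G)$ can be
  listed as $v_1,\dots,v_n$ such that $v_1,\dots,v_k$ form a clique and each $v_i$ has minimum degree in the subgraph $G_i$ induced
  by $v_1,\dots,v_i$.
\end{lemma}

{\bf Proof.}
If $n=k$, then $G$ is complete. Let $n>k$. By induction, it suffices to find a vertex $v$ of minimum degree such that $G-v$
satisfies the hypothesis.

Let $\delta$ be the minimum degree of $T(n,k-1)$. Then $\delta=\ex(n,K_k)-\ex(n-1,K_k)$, and $\delta$ is the maximum degree of
$T(n-1,k-1)$. All degrees of $T(n,k-1)$ are $\delta$ or $\delta+1$, and at least three of them are $\delta$, since $n>k$. Write
$|E(G)|=\ex(n,K_k)+s$, and let $v$ have minimum degree in $G$. Then
\[ \deg v \leq \delta+1+\frac{2s-3}{n}. \]
If $s \geq 1$, then $\deg v<\delta+s$, so $G-v$ has more than $\ex(n-1,K_k)$ edges, and we are done.

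If $s=0$, then $\deg v \leq \delta$, and we are done unless $G-v \cong T(n-1,k-1)$. In that case $\deg v=\delta \leq n-2$, so $v$ has
a non-neighbor $w$. As $\deg w \leq \delta$, this vertex has minimum degree, too. By {\sc Tur\'an}'s Theorem, $G$ has a clique of
order $k$. It contains $v$ and hence avoids $w$. So $G-w$ has $\ex(n-1,K_k)$ edges and is not isomorphic to $T(n-1,k-1)$.
\eop

Next we construct the extremal graphs. Take disjoint sets $R_1,\dots,R_k$ and $U_2,\dots,U_k$, where all $R_j$ are nonempty. Give
the vertices of $R_j$ the {\em list} $\{j\}$ and those of $U_j$ the list $\{1,j\}$. Join two vertices if neither list contains the
other. We call the result a {\em list graph}.

Let $n$ be its order, let $m:=\sum_j |U_j|$, and let $C_j$ be the set of vertices whose list contains $j$. Then $\sum_j |C_j|=n+m$.
The number of non-edges is $\sum_j \binom{|C_j|}{2}-\binom{m}{2}$, because the sum counts each pair from $\bigcup_j U_j$ once too
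often and all other pairs correctly. So the list graph has $g(m)$ edges if it is {\em balanced}, that is, if the $|C_j|$ differ by
at most $1$. In a $k$-coloring, every $R_j$ lies within one class, and the class containing $R_1$ is completed by an arbitrary
subset of a single $U_j$. This determines the coloring. Hence the number of $k$-colorings is
\begin{equation}
  \label{EListCount}
  1+\sum_{j=2}^k (2^{|U_j|}-1).
\end{equation}
For $m \geq 1$ we say that a graph is of
\begin{itemize}
  \item {\em type $(a_m)$} if it is a balanced list graph with just one nonempty $U_j$, of order $m$;
  \item {\em type $(b_m)$} if it is a balanced list graph with just two nonempty $U_j$, of orders $1$ and $m-1$;
  \item {\em type $(c_m)$} if it is the join of $k-2$ edgeless graphs of orders $m+1$ or $m+2$ and of the graph formed by two
  disjoint edges and $m-1$ isolated vertices.
\end{itemize}
Graphs of the shape $(a_m)$ also occur in the asymptotic structure theorem of \cite{MaNaves}. They exist for all
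$n \geq (k-1)m+2$, since then we can choose $|C_1|,|C_2| \geq m+1$. A graph of type $(c_m)$ has the same order and size as one of type
$(a_m)$ with $|R_1|=2$, $|R_2|=1$, and $|U_2|=m$. So all three types have $g(m)$ edges. Their numbers of $k$-colorings are $2^m$,
$2^{m-1}+1$, and $2^m$, respectively.

\begin{lemma}
  \label{LKey}
  Let $n \geq k \geq 2$ and $1 \leq m \leq \mu$. Let $G \not\cong T(n,k-1)$ have $n$ vertices and at least $g(m)$ edges, and suppose
  that $N_k(G)>2^{m-1}$. Then $G$ has exactly $g(m)$ edges and is of type $(a_m)$, $(b_m)$, or $(c_m)$.
\end{lemma}

{\bf Proof.}
By (\ref{EChain}), we may order the vertices as in Lemma \ref{LOrder}. Let $b_i$ be the number of non-neighbors of $v_i$ in $G_i$.
Then no vertex has more than $b_i$ non-neighbors in $G_i$, and $\sum_i b_i$ is the number of non-edges of $G$. We identify the
$k$-colorings with the proper maps $c:V(G) \rightarrow [k]$ such that $c(v_j)=j$ for $j \in [k]$.

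For a coloring $c$, let $P_c(v_i)$ be the set of colors which $v_i$ receives in the colorings agreeing with $c$ on
$v_1,\dots,v_{i-1}$. Construct $c$ vertex by vertex, always choosing a color which leaves the largest number of completions. Then
$\prod_v |P_c(v)| \geq N_k(G)>2^{m-1}$. Since $p \leq 2^{p-1}$ for positive integers $p$, we get $\sum_v (|P_c(v)|-1) \geq m$. So we
can choose lists $L(v)$ such that
\[ c(v) \in L(v) \subseteq P_c(v) \quad\mbox{and}\quad \sum_v (|L(v)|-1)=m. \]
Unless another coloring is named, the color of a vertex is its color under $c$. By the definition of $P_c$, a vertex $v$ is
nonadjacent to every earlier vertex whose color is in $L(v)$.

Call $v$ {\em rigid} if $|L(v)|=1$, and {\em flexible} otherwise. Set
\[ C_j:=\{v:\,j \in L(v)\}, \qquad C_j^i:=C_j \cap V(G_i), \qquad m_i:=\sum_{\ell \leq i} (|L(v_\ell)|-1). \]
The vertex $v_j$ is nonadjacent to all other vertices of $C_j$. So if $v_i$ is rigid of color $j$, then comparing $v_i$ with $v_j$
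in $G_i$ yields
\begin{equation}
  \label{ERigid}
  b_i \geq |C_j^i|-1=|C_j^{i-1}|.
\end{equation}
If $v_i$ is flexible, consider the pairs $(w,j)$ where $w$ precedes $v_i$ and $j \in L(w) \cap L(v_i)$. At most $m_{i-1}$ of them have
$j \neq c(w)$, and the others give distinct non-neighbors of $v_i$. So
\begin{equation}
  \label{EFlexible}
  b_i \geq \sum_{j \in L(v_i)} |C_j^{i-1}|-m_{i-1}.
\end{equation}
The numbers $m_{i-1}$ for the flexible vertices $v_i$ are distinct members of $\{0,\dots,m-1\}$, and the first of them is $0$. Summing
(\ref{ERigid}) and (\ref{EFlexible}), and using $\sum_j |C_j|=n+m$, we obtain
\[ \sum_{i=1}^n b_i \;\geq\; \sum_{j=1}^k \binom{|C_j|}{2}-\binom{m}{2} \;\geq\; h(n+m,k)-\binom{m}{2}. \]
This says that $|E(G)| \leq g(m)$. Hence all of these estimates hold with equality, which means the following.
\begin{enumerate}
  \item[(E1)] Each $|C_j|$ is $q$ or $q+1$, where $q:=\lfloor \frac{n+m}{k} \rfloor$. Note that $q \geq m$, as $m \leq \mu$.
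  \item[(E2)] There are $m$ flexible vertices, and the list of each consists of its color and one {\em spare} color. If $u$ is
  flexible, then $L(u)$ contains the spare colors of all earlier flexible vertices, and an earlier vertex $w$ is nonadjacent to $u$
  if and only if $c(w) \in L(u)$.
  \item[(E3)] If $v_i$ is rigid of color $j$, then $b_i=|C_j^{i-1}|$, and all non-neighbors of $v_j$ in $G_i$ belong to $C_j$.
\end{enumerate}
Let $u_1$ be the first flexible vertex. After permuting the colors, and $v_1,\dots,v_k$ with them, $u_1$ has color $2$ and spare
color $1$. By (E2), the list of every flexible vertex contains $1$, and two flexible vertices are adjacent if and only if their
lists differ. Let $R_j$ and $U_j$ be the sets of vertices with lists $\{j\}$ and $\{1,j\}$, respectively, where $j \neq 1$ for $U_j$.

Call a rigid vertex {\em late} if its color is in the list of an earlier flexible vertex. If a vertex of $R_j$ is not late, then by
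(E3) its earlier non-neighbors are just the earlier vertices of $R_j$. Together with (E2), this shows that $G_i$, $i \geq k$, is a list
graph with the lists $L$ as long as it contains no late vertex.

Suppose first that there is no late vertex. Then $G$ is a list graph, and it is balanced by (E1). If two sets $U_j$ are nonempty, of
orders $a$ and $b=m-a$, then (\ref{EListCount}) equals
\[ 2^{m-1}+1-2(2^{a-1}-1)(2^{b-1}-1). \]
Merging two nonempty sets $U_j$ strictly increases (\ref{EListCount}), so three or more nonempty sets give at most $2^{m-1}$ colorings.
Hence $G$ is of type $(a_m)$ or $(b_m)$.

Now let $v=v_i$ be the first late vertex. We write $R_j',U_j',C_j'$ for the parts of $R_j,U_j,C_j$ which precede $v$. As $G_{i-1}$ is a
list graph, {\em every} coloring of $G$ gives each vertex preceding $v$ a color from its list. We need two observations.
\begin{enumerate}
  \item[(O1)] If $j \neq c(v)$ and $v$ is nonadjacent to $v_j$, then $R_j=R_j'$.
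  \item[(O2)] If $u \in U_j$ has color $j$, then no vertex of $R_j$ follows $u$.
\end{enumerate}
The first is immediate from (E3), since $v \notin C_j$. For the second, suppose that $v_\ell \in R_j$ follows $u$. Then $u$ is
nonadjacent to $v_1$ and to all other vertices of $C_j^\ell$. These are $|C_j^\ell|=b_\ell+1$ non-neighbors in $G_\ell$, which is too
many. In particular, no vertex of $R_2$ follows $u_1$, and so $c(v) \neq 2$.

{\bf Case 1.} $c(v) \geq 3$, say $c(v)=3$.

Let $a:=|U_3'|$. Then $1 \leq a<m$, as $v$ is late and $u_1 \notin U_3$. By (O2), the vertices of $U_3'$ have color $1$ and spare color
$3$. So, by (E2), for $j \notin \{1,3\}$ every vertex of $U_j$ precedes all of $U_3'$ and has spare color $1$, that is, it has color $j$.

Each vertex of $U_3'$ has at least $|C_3'|=b_i$ non-neighbors in $G_{i-1}$, namely $v_1$ and the rest of $C_3'$. So it is adjacent to $v$.
Since $b_i=|R_3'|+a$, the vertex $v$ has exactly $a$ earlier non-neighbors outside $R_3'$.

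Let $u$ be the last vertex of $U_3'$. There is a coloring $c'$ which agrees with $c$ before $u$ and has $c'(u)=3$. Then
$j:=c'(v) \neq 3$. Suppose that $j \neq 1$. All of $C_j'$ has color $j$ under $c'$ and is therefore nonadjacent to $v$. So
$|C_j'| \leq a<q$. But $U_j=U_j'$, and $R_j=R_j'$ by (O1), so $C_j=C_j'$, contrary to (E1).

Thus $c'(v)=1$. The vertices of $U_3'-\{u\}$ have color $1$ under $c'$ and are adjacent to $v$, so there are none, and $a=1$. Hence the
earlier non-neighbors of $v$ are $v_1$ and the vertices of $R_3'$. Now take a coloring in which $u_1$ has color $1$. In it, the
neighbor $u$ of $u_1$ has color $3$. But $v$ is adjacent to $u_1$, to $u$, and to all $v_j$ with $j \in [k]-\{1,3\}$, so no color is left
for $v$. Therefore Case 1 does not occur.

{\bf Case 2.} $c(v)=1$.

Let $t$ be the number of flexible vertices preceding $v$. Then $b_i=|R_1'|+t$, so $v$ has exactly $t$ earlier non-neighbors outside
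$R_1'$. Each vertex of $U_2'$ has $|R_1'|+|C_2'|-1$ non-neighbors in $G_{i-1}$. Hence $|C_2'| \leq t+1$, and the inequality is strict if $v$
has a non-neighbor in $U_2'$. On the other hand, $|C_1|=|R_1|+m \geq m+2$. Using (E1) and $R_2=R_2'$, we get
\[ m+1 \leq |C_1|-1 \leq q \leq |C_2| \leq |C_2'|+m-t \leq m+1. \]
So equality holds throughout. Thus $q=m+1$, $R_1=\{v_1,v\}$, and $|C_2'|=t+1$. Moreover, $v$ is adjacent to all of $U_2'$, and all
flexible vertices following $v$ belong to $U_2$.

{\bf Claim.} If a coloring $c'$ gives color $1$ to a vertex $u \in U_2'$, then $c'(v)=2$.

Let $j:=c'(v)$. Then $j \neq 1$, as $u$ and $v$ are adjacent. Suppose that $j \geq 3$. The vertices of $U_j'$ are adjacent to $u$, so all of
$C_j'$ has color $j$ under $c'$ and is nonadjacent to $v$. Hence $|C_j'| \leq t<q$. As before, (O1) gives $C_j=C_j'$, contrary to (E1).
This proves the claim.

Suppose that a flexible vertex $u \neq u_1$ precedes $v$. There is a coloring $c'$ which agrees with $c$ before $u$ and has $c'(u)=1$. As
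$c'(u_1)=2$ and $v$ is adjacent to $u_1$, we have $c'(v) \neq 2$. By the claim, $u \notin U_2'$. This shows that $U_2'=\{u_1\}$, and so
$|R_2'|=t$. Applying the claim to a coloring in which $u_1$ has color $1$, we see that $v$ is nonadjacent to all of $R_2'$. So the
earlier non-neighbors of $v$ are exactly $v_1$ and the vertices of $R_2'$. If $u$ and $c'$ as above existed, then $v$ would be adjacent to
$u,u_1,v_3,\dots,v_k$, which use all $k$ colors under $c'$. Hence $t=1$.

We conclude that $R_1=\{v_1,v\}$, $R_2=\{v_2\}$, and $|U_2|=m$. In particular, $v$ is the only late vertex, and we know the earlier
non-neighbors of every vertex. The only edges inside $R_1 \cup R_2 \cup U_2$ are $v_1v_2$ and $u_1v$, and $G$ is the join of this subgraph
and the anticliques $R_3,\dots,R_k$. By (E1), these have order $m+1$ or $m+2$. So $G$ is of type $(c_m)$.
\eop

Let $f(n,k,d)$ be the largest size of a $d$-fold $k$-colorable graph of order $n$, and call the graphs attaining it {\em extremal}.
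They are maximal $d$-fold $k$-colorable, so $f(n,k,d)$ is the number asked for in Problem 2 of \cite{Kriesell}.

\begin{theorem}
  \label{TTuran}
  Let $n,k,d \geq 2$ be integers, and let $m:=\lceil \log_2 d \rceil$.
  \begin{enumerate}
    \item[(i)] If $n>(k-1)m$, then
    \[ f(n,k,d)=\ex(n+m,K_{k+1})-mn. \]
    The extremal graphs are the graphs of order $n$ of types $(a_m)$ and $(c_m)$, those of type $(b_m)$ if $d=2^{m-1}+1$, and
    $T(n,k-1)$ if $n \leq (k-1)(m+1)$.
    \item[(ii)] If $n \leq (k-1)m$ and $d \leq N_k(T(n,k-1))$, then $f(n,k,d)=\ex(n,K_k)$, and $T(n,k-1)$ is the only extremal graph.
    \item[(iii)] Let $e$ be the least positive integer with $\sum_{j \geq n-k} \binom{e}{j} \geq d$. If $n \geq 2e$, then
    $f(n,k,d)=\binom{n}{2}-e$.
  \end{enumerate}
  If $n \geq 2d-2$, then at least one of (i), (ii), (iii) applies.
\end{theorem}

{\bf Proof.}
In (i) we have $n \geq k$, $1 \leq m \leq \mu$, and $2^{m-1}<d \leq 2^m$. By Lemma \ref{LKey} and (\ref{EChain}), a $d$-fold $k$-colorable
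graph has at most $g(m)$ edges. In case of equality it is of one of the three types, or it is $T(n,k-1)$ and $m=\mu$, that is,
$n \leq (k-1)(m+1)$. By the counts above, exactly those of these graphs which are listed in (i) have at least $d$ colorings. The list
is not empty: it contains $T(n,k-1)$ if $n=(k-1)m+1$, and a graph of type $(a_m)$ otherwise.

In (ii), $T(n,k-1)$ is not complete, so $n \geq k$. Moreover, $m>\mu$, and so $d>2^\mu$. By Lemma \ref{LKey}, applied with $\mu$ in place of
$m$, every other graph with at least $g(\mu)=\ex(n,K_k)$ edges has at most $2^\mu$ colorings.

For (iii), note that a $k$-coloring is determined by the set of non-edges inside its classes, and that this set has at least $n-k$
members. So a graph with $e'$ non-edges has at most $\sum_{j \geq n-k} \binom{e'}{j}$ colorings. Equality holds if the non-edges are
pairwise disjoint, and this is possible for $e'=e$.

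Finally, let $n \geq 2d-2$. If $n-k+2 \geq d$, then (i) or (ii) applies, by (\ref{ETuranCount}). Otherwise
$\sum_{j \geq n-k} \binom{d-1}{j} \geq \binom{d-1}{d-2}+\binom{d-1}{d-1}=d$. So $e \leq d-1$, and (iii) applies.
\eop

For $d=2$ the last condition reads $n \geq 2$, and we recover the formula from \cite{Kriesell}. Read in the other direction, part (i)
gives the result on the {\sc Linial--Wilf} problem.

\begin{corollary}
  \label{CLW}
  Let $n \geq k \geq 2$ and $\ex(n,K_k)<s \leq \ex(n,K_{k+1})$. Let $m$ be the largest member of $\{0,\dots,\mu\}$ such that
  $\ex(n+m,K_{k+1})-mn \geq s$. Among the graphs $G$ with $n$ vertices and $s$ edges, the largest number of proper maps
  $V(G) \rightarrow [k]$ is $k! \cdot 2^m$.
\end{corollary}

{\bf Proof.}
Such a graph contains $K_k$, so it has $k! \cdot N_k(G)$ proper maps. By (\ref{EChain}), $m<\mu$ and $s>g(m+1)$. So $N_k(G) \leq 2^m$ by
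Lemma \ref{LKey}. The bound is attained by any spanning subgraph with $s$ edges of a graph of type $(a_m)$, or of $T(n,k)$ if $m=0$.
\eop

\section{Open questions}
\label{SOpen}

{\sc Kriesell} \cite{Kriesell} showed that maximal $2$-fold $k$-colorable graphs are perfect. He conjectured that, for all $d$, a maximal
$d$-fold $k$-colorable graph of chromatic number $k$ has a $K_k$-minor. This is in fact the whole of {\sc Hadwiger}'s Conjecture.

\begin{theorem}
  \label{THadwiger}
  If some graph of chromatic number at least $k$ has no $K_k$-minor, then, for some $d \geq 2$, there is a maximal $d$-fold
  $k$-colorable graph of chromatic number $k$ without a $K_k$-minor.
\end{theorem}

{\bf Proof.}
Take a minimal induced subgraph $G$ which is not $(k-1)$-colorable. Deleting any nonempty anticlique from $G$ leaves a
$(k-1)$-colorable graph, so every nonempty anticlique is a class of some $k$-coloring. In particular, $\chi(G)=k$, and
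$\emptyset \neq S(xy) \neq \Omega$ for every non-edge $xy$. There is a non-edge, as $G$ has no $K_k$-minor. So $d:=N_k(G) \geq 2$, and
$G$ satisfies (\ref{EMax}).
\eop

The preprint \cite{OpenAI} constructs graphs whose chromatic number exceeds the order of their largest clique minor. By
Theorem \ref{THadwiger}, that result refutes {\sc Kriesell}'s conjecture as well. Nothing else in this paper depends on it. The
values of $d$ obtained in this way are uncontrolled, and we do not know what happens for small $d$.

\begin{problem}
  Does every maximal $3$-fold $k$-colorable graph of chromatic number $k$ have a $K_k$-minor?
\end{problem}

Theorems \ref{TMain} and \ref{THard} deal with the two ends of the range $d \leq N_k(G) \leq 2d-2$. For $d \leq 3$ there is nothing in
between, but for $d \geq 4$ we have not decided where tractability ends. If $N_k(G)>\frac{3}{2}(d-1)$, then (\ref{EMax}) forces
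$\overline{G}$ to be claw-free, which suggests a threshold.

\begin{problem}
  Fix $d \geq 4$ and $N>\frac{3}{2}(d-1)$. Can the maximal $d$-fold $k$-colorable graphs with exactly $N$ colorings be recognized in
  polynomial time?
\end{problem}

Finally, Theorem \ref{TTuran} does not list the extremal graphs in case (iii), and it leaves $f(n,k,d)$ open when $n<2e$ and
$d>N_k(T(n,k-1))$. A complete answer there amounts to solving the version of the {\sc Linial--Wilf} problem for partitions below
$\ex(n,K_k)$ edges. The results of \cite{LPS} and \cite{MaNaves} indicate that no formula as simple as the one in case (i) should be
expected.

\begin{thebibliography}{99}

\bibitem{Dirac}
{\sc G. A. Dirac}, Extensions of Tur\'an's theorem on graphs,
{\em Acta Math. Acad. Sci. Hungar.} 14 (1963), 417--422.

\bibitem{FijavzKriesell}
{\sc G. Fijav\v{z}} and {\sc M. Kriesell}, On minimal graphs containing $k$ perfect matchings,
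arXiv:1608.01445.

\bibitem{Gallai}
{\sc T. Gallai}, Transitiv orientierbare Graphen,
{\em Acta Math. Acad. Sci. Hungar.} 18 (1967), 25--66.

\bibitem{GreenwellLovasz}
{\sc D. Greenwell} and {\sc L. Lov\'asz}, Applications of product colouring,
{\em Acta Math. Acad. Sci. Hungar.} 25 (1974), 335--340.

\bibitem{Kriesell}
{\sc M. Kriesell}, Maximal ambiguously $k$-colorable graphs,
arXiv:1502.03555.

\bibitem{Lazebnik}
{\sc F. Lazebnik}, On the greatest number of 2 and 3 colorings of a $(V,E)$-graph,
{\em J. Graph Theory} 13 (1989), 203--214.

\bibitem{LazebnikTofts}
{\sc F. Lazebnik} and {\sc S. Tofts}, An extremal property of Tur\'an graphs,
{\em Electron. J. Combin.} 17 (2010), \#R170.

\bibitem{LPS}
{\sc P.-S. Loh}, {\sc O. Pikhurko}, and {\sc B. Sudakov}, Maximizing the number of $q$-colorings,
{\em Proc. London Math. Soc.} (3) 101 (2010), 655--696.

\bibitem{MaNaves}
{\sc J. Ma} and {\sc H. Naves}, Maximizing proper colorings on graphs,
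arXiv:1411.4364.

\bibitem{OpenAI}
{\sc OpenAI}, A counterexample to Hadwiger's conjecture,
preprint (September 2026), \texttt{github.com/openai/math}.

\bibitem{Turan}
{\sc P. Tur\'an}, On an extremal problem in graph theory (in Hungarian),
{\em Mat. Fiz. Lapok} 48 (1941), 436--452.

\end{thebibliography}

\end{document}
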